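\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\IQ}{\mathcal{I}^{\rm Q}}
\newcommand{\LX}{\mathcal{L}_X}
\newcommand{\aD}{\tilde{\Delta}}
\newcommand{\ad}{\tilde{\delta}}
\newcommand{\an}{\tilde{\nabla}}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\IT}[1]{{\rm(}{\it #1}\/{\rm)}}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\quad$\square$\par\medskip}

\begin{document}
\title[Q-like densities from Pontrjagin forms]
{A short construction of the Q-like densities associated to Pontrjagin forms}
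\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branson and Gover showed that pairing Pontrjagin forms through their
operators $Q_k$ produces natural densities which, like the
Q-curvature, change conformally by a formally self-adjoint linear
operator. We give a short proof, valid in all signatures and for all
form degrees $k\le n/2$, which assumes nothing about $Q_k$ beyond its
defining ambient formula. One commutator shows that the conformal
change of $Q_k$ is given by a power of the ambient Maxwell operator,
and the vanishing of the residue of a derivative shows that this
power is formally self-adjoint. The same formula proves, with no
appeal to the classification of invariant operators, that $Q_k$ is
not the sum of a conformally invariant operator and a divergence
when $0<k<n/2$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
On a manifold of even dimension $n$, a conformal change
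$\wh g=e^{2\om}g$ alters the Q-curvature by a formally self-adjoint
linear operator applied to $\om$. The natural densities with this
behaviour make up the {\em linear Q-space} of Branson and Gover. The
central theorem of their paper \cite[Theorem 5.2]{BG} supplies
members of this space: one applies the operator $Q_k$ of \cite{ddd}
to a polynomial in the Pontrjagin forms, contracts with another such
polynomial, and symmetrises. Our purpose is to give a short and
complete proof of this result, which is Theorem \ref{main} below.

The difficulty lies in two facts about $Q_k$, which \cite{BG} imports
from \cite{ddd}. On closed forms $u$ the conformal change of $Q_ku$
has the form $L_k(\om u)$, and the operator $L_k$ is formally
self-adjoint. In \cite{ddd} these facts come from a calculus of
ambient and form-tractor operators, leading to a factorisation of
$L_k$ through $Q_{k+1}$. Aubry and Guillarmou \cite{AG} obtain them
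by solving absolute and relative Dirichlet problems on a
Poincar\'e--Einstein manifold as far as the first logarithmic terms,
and then identifying these terms with the ambient operators. Gover,
Latini and Waldron \cite{GLW} treat the operators by means of a
tractor calculus on the Poincar\'e--Einstein manifold.

Here both facts are read off from the definition (Proposition
\ref{Qprop}). The definition is quadratic in the one-form $Y$ which
records the choice of scale. On closed forms a commutator makes it
linear in $Y$, and Cartan's formula then shows that $L_k$ is a power
of the ambient Maxwell operator. Self-adjointness follows on dividing
by the defining function of the null cone and integrating by parts
under a residue. We need no form tractors or splitting operators, we
solve no boundary problem, and we use no relation between $Q_k$ and
$Q_{k+1}$. The only substantial theorem quoted is the normal form of
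the ambient metric, which is already required to define $Q_k$. In
Section \ref{obstruction} our formula for $L_k$ also gives the other
key theorem on these operators in \cite[Theorem 3.2]{BG}, whose
original proof relies on the classification of invariant operators on
conformally flat manifolds.

Several ingredients are borrowed, although we prove them. The
commutators of Lemma \ref{comm} are from \cite{GJMS,ddd}. Extracting
a linear change law from $\log t$ is the idea of Fefferman and
Hirachi \cite{FH}; its relation to the $Q_k$ is discussed in
\cite[Section 6]{ddd}. The closest antecedent of Lemma \ref{parts} is
the argument of Case and Yan \cite{CY} for operators on scalar
densities (see also \cite{FGQ,GZ}). They rewrite an ambient operator
in terms of the Poincar\'e Laplacian and take the logarithmic term of
an integral; the residue used here makes that rewriting unnecessary.
Lemma \ref{pont} goes back to Avez \cite{Avez} and Chern and Simons
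\cite{CS}. The final passage from $L_k$ to a scalar operator is as in
\cite{BG}.

\subsection{Basic constructions}\label{basic}
Let $(M,g)$ be a pseudo-Riemannian manifold without boundary, of even
dimension $n\ge4$ and not necessarily orientable. We write $\cE^k$
for the $k$-forms, $\cC^k$ for the closed ones, and $\cE_k$ for the
$k$-forms of conformal weight $2k-n$. The pointwise inner product
$v\cdot w$ of $v\in\cE^k$ and $w\in\cE_k$ is thus a $(-n)$-density,
and can be integrated. A tensor or operator is {\em natural} if it is
given by a universal polynomial formula in $g$, $g^{-1}$, the
Levi-Civita connection $\nabla$ and its curvature $R$. A natural
$(-n)$-density $A$ belongs to the linear Q-space $\IQ$ if
$$
A^{\wh g}=A^g+P\om\qquad\mbox{whenever }\wh g=e^{2\om}g,
$$
where $P$ is a formally self-adjoint linear differential operator
that annihilates constants.

An {\em ambient metric} for $g$ is a metric
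\begin{equation}\label{amb}
h=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_0=g,
\end{equation}
defined near the cone $\cG=\{\rho=0\}$ in
$\mathbb{R}_+\times M\times\mathbb{R}\ni(t,x,\rho)$, and Ricci flat
along $\cG$ to the order prescribed in \cite{FG}. Fefferman and
Graham proved that ambient metrics exist and have the following
properties \cite[Chapters 2 and 3]{FG}. We make no other use of the
Ricci condition.
\begin{itemize}
\item[(A)] Put $g^{(j)}=\partial_\rho^jg_\rho|_{\rho=0}$. The
$g^{(j)}$ with $j<n/2$, and the trace of $g^{(n/2)}$, are given by
fixed natural formulas in $g$. For flat $g$ we may take $g_\rho=g$.
\item[(B)] If $\wh g=e^{2\om}g$, then near $\cG$ there is another
product decomposition $(\hat t,\hat x,\hat\rho)$ in which the same
$h$ is an ambient metric for $\wh g$. It has the same dilations and
the same cone, and on the cone $\hat x=x$ and $\hat t=e^{-\om}t$.
\end{itemize}

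Let $\an$, $\ad$ and $\aD=d\ad+\ad d$ be the connection, coderivative
and form Laplacian of $h$, and let $\la\;,\,\ra$ be its pointwise
inner product on forms. We identify vectors with one-forms using $h$,
write $\iota$ and $\varepsilon$ for interior and exterior
multiplication, and set
$$
X=t\partial_t,\qquad r=\la X,X\ra=2t^2\rho,\qquad Y=dt/t .
$$
As a one-form $X=\frac12dr$. Since also $\LX h=2h$, we have
$\an X={\rm Id}$. An ambient $p$-form $A$ has {\em weight} $w$ if
$\an_XA=wA$, or equivalently $\LX A=(w+p)A$. Thus $r$, $X$, $Y$ have
weights $2$, $1$, $-1$, and $d$ and $\ad$ lower weights by one.

We identify each $v\in\cE^k$ with its pullback under
$(t,x,\rho)\mapsto x$. It then has weight $-k$, and $\iota(X)v=0$. We
also view $M$ as the submanifold $\{t=1,\rho=0\}$. A $(-n)$-density
is the same thing as a function of weight $-n$ on $\cG$, its value in
the scale $g$ being its restriction to $M$. An ambient $k$-form $B$
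of weight $k-n$ therefore determines $B|_M\in\cE_k$ by
$v\cdot B|_M=\la v,B\ra|_{\cG}$. In the scale $g$ this is just the
pullback of $B$ to $M$.
\medskip

\noindent{\bf Definition:} Let $0\le k\le n/2$ and $m=n/2-k$. The
operator $Q^g_k:\cC^k\to\cE_k$ is determined by
\begin{equation}\label{Qdef}
v\cdot Q^g_ku=-\big\la X\wedge Y\wedge v,\;
\aD^m(X\wedge Y\wedge u)\big\ra\big|_{\cG}
\qquad\mbox{for all }v\in\cE^k .
\end{equation}

In other words
$Q_k^gu=-\iota(Y)\iota(X)\aD^m\varepsilon(X)\varepsilon(Y)u\,|_M$.
This is the definition of \cite{ddd} with an overall factor $2(m+1)$
omitted; it is recorded in this form in \cite[Section 6]{AG} and
\cite[Section 2.2]{CKL}. (By Lemma \ref{parts} below, it is
immaterial whether the operator induced by $\aD^m$ is first averaged
with its formal adjoint, as is done in \cite{ddd}.)

\section{Conformal forms}

Following \cite{BG}, a {\em conformal form} is a real polynomial in
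the forms $\Tr\Omega^{2j}$, $j\ge1$, where $\Omega$ is the curvature
of the standard tractor connection. In any scale $\Omega$ is block
triangular, with diagonal blocks $0$, $C$, $0$, where $C$ is the Weyl
curvature viewed as a matrix of two-forms \cite{BEG}. So
$\Tr\Omega^{2j}=\Tr C^{2j}$, and the reader may take the right side
as the definition.

\begin{lemma}\label{pont}
We have $\Tr C^{2j}=\Tr R^{2j}$. Every conformal form is natural,
conformally invariant and closed.
\end{lemma}

\begin{pf}
Let $\theta^a$ be an orthonormal coframe and
$\Rho_a=\Rho_{ab}\theta^b$, where $\Rho_{ab}$ is the Schouten tensor.
Then
$$
(R-C)^a{}_b=\theta^a\wedge\Rho_b+\Rho^a\wedge\theta_b .
$$
The difference $\Tr R^{2j}-\Tr C^{2j}$ telescopes into a sum of terms
$(R-C)^a{}_b\wedge N^b{}_a$, where $N$ is a nonempty product of
factors $R$ and $C$. The first Bianchi identity for $R$ and $C$ gives
$N^b{}_a\wedge\theta^a=0=\theta_b\wedge N^b{}_a$, so each term
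vanishes. Finally, $\Tr C^{2j}$ is natural and conformally invariant
because $C$ is, while $\Tr R^{2j}$ is closed by the second Bianchi
identity.
\end{pf}

\section{Commutators and a residue}

\begin{lemma}\label{comm}
For $j\ge1$,
\begin{equation}\label{ie}
[\aD^j,\iota(X)]=2j\,\aD^{j-1}\ad,\qquad
[\aD^j,\varepsilon(X)]=-2j\,\aD^{j-1}d,
\end{equation}
and
\begin{equation}\label{tang}
\aD^j(rA)=r\aD^jA\qquad\mbox{if $A$ has weight }j-n/2-2 .
\end{equation}
\end{lemma}

\begin{pf}
As $X$ is closed, $\varepsilon(X)$ anticommutes with $d$, and so
$\iota(X)$ anticommutes with $\ad$. Cartan's formula and $\LX h=2h$
then give $[\aD,\iota(X)]=[\ad,\LX]=2\ad$. The formal adjoint of this
identity is $[\aD,\varepsilon(X)]=-2d$. Since $\aD$ commutes with $d$
and $\ad$, we obtain \eqref{ie}.

Next, $\aD$ differs from $-\Tr\an^2$ by an endomorphism, and
$\an r=2X$. Hence $[\aD,r]=-2(2\an_X+n+2)$. For $A$ of weight $w$ it
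follows that
$$
[\aD^j,r]A=-2\sum_{i=0}^{j-1}(2w-4i+n+2)\,\aD^{j-1}A
=-2j(2w+n+4-2j)\,\aD^{j-1}A,
$$
and this gives \eqref{tang}.
\end{pf}

We now allow forms to have poles on the cone, meaning that they become
smooth after multiplication by a power of $r$. In integral identities
all forms are assumed to be supported over a compact subset of $M$.
For a function $f$ of weight $-n-2$, let $\Res f$ be the coefficient
of $(2\rho)^{-1}$ in the formal Laurent expansion of
$\int_Mf(1,x,\rho)\,dv_{g_\rho}$ at $\rho=0$. Then
\begin{equation}\label{simple}
\Res(r^{-1}f)=\int_Mf\qquad\mbox{for smooth $f$ of weight }-n.
\end{equation}

\begin{lemma}\label{parts}
\IT{i} Let $A$ be a $p$-form and $B$ a $(p+1)$-form, possibly with
poles, whose weights add up to $-n-1$. Then
$\Res\la dA,B\ra=\Res\la A,\ad B\ra$.\\
\IT{ii} For $j\ge0$, the pairing $\int_M\la A,\aD^jB\ra$ is symmetric
on smooth $p$-forms of weight $j-n/2$.
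\end{lemma}

\begin{pf}
Part \IT{i}. We have $\la dA,B\ra-\la A,\ad B\ra=\dv V$, where the
vector field $V$ is defined by $\alpha(V)=\la\alpha\wedge A,B\ra$ for
one-forms $\alpha$. Write $V=aX+b\,\partial_\rho+W$ with $W$ tangent
to the factor $M$. The volume element of $h$ is
$t^{n+1}dt\,d\rho\,dv_{g_\rho}$, and $a=Y(V)$ has weight $-n-2$. So
$\dv(aX)=Xa+(n+2)a=0$, while $\dv W$ integrates to zero over $M$.
Thus at $t=1$,
$$
\int_M\dv V\,dv_{g_\rho}=\frac{d}{d\rho}\int_Mb\,dv_{g_\rho},
$$
and the derivative of a Laurent series has no residue.

Part \IT{ii}. The form $r^{-1}A$ has weight $j-n/2-2$, so
$\aD^j(r^{-1}A)=r^{-1}\aD^jA$ by \eqref{tang}. Now \eqref{simple} and
repeated use of part \IT{i} give
$$
\int_M\la A,\aD^jB\ra=\Res\la r^{-1}A,\aD^jB\ra
=\Res\la\aD^j(r^{-1}A),B\ra=\int_M\la\aD^jA,B\ra ,
$$
as claimed.
\end{pf}

\section{The conformal change of $Q_k$}

Recall that $m=n/2-k$. Define the differential operator
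$L_k:\cE^k\to\cE_k$ by
\begin{equation}\label{Ldef}
L_k\ph=2m\,(\ad d)^m\ph\,\big|_M
=2m\,(\aD^m-d\aD^{m-1}\ad)\ph\,\big|_M ,
\end{equation}
with the understanding that $L_k=0$ if $m=0$. Evidently $L_k$
annihilates closed forms.

\begin{proposition}\label{Qprop}
\IT{i} $Q_k^g$ is natural. In particular it does not depend on the
choice of ambient metric.\\
\IT{ii} If $\wh g=e^{2\om}g$ and $u\in\cC^k$, then
$Q^{\wh g}_ku=Q^g_ku+L_k(\om u)$.\\
\IT{iii} $L_k$ is formally self-adjoint.
\end{proposition}

\begin{pf}
Part \IT{i}. The Christoffel symbols of \eqref{amb} are those of
$g_\rho$, together with tensors on $M$ that are polynomial in
$t^{\pm1}$, $\rho$, $g_\rho^{\pm1}$ and $\partial_\rho g_\rho$. So
for an arbitrary family $g_\rho$, \eqref{Qdef} expresses $Q_k^gu$ as
a universal sum of contractions of covariant derivatives of $u$, $R$
and the $g^{(j)}$. For constant $\lambda>0$, the substitution
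$(t,\rho)=(\lambda t',\lambda^{-2}\rho')$ preserves the shape of
\eqref{amb}, replaces $g^{(j)}$ by $\lambda^{2-2j}g^{(j)}$, and
multiplies the form $Q^g_ku$ by $\lambda^{-2m}$. Hence, if we count
$1$ for each $\nabla$, $2$ for each $R$ and $2j$ for each $g^{(j)}$,
only terms with total $2m\le n$ contribute. The only such term
containing a $g^{(j)}$ with $j\ge n/2$ is $u\Tr g^{(n/2)}$, for
$k=0$. Now apply (A).

Part \IT{ii}. Let $Z$ be any closed ambient one-form with $Z(X)=1$.
Then $Z\wedge u$ is closed, so \eqref{ie} gives
$\aD^m(X\wedge Z\wedge u)=X\wedge\aD^m(Z\wedge u)$. Also
$\iota(X)(X\wedge Z\wedge v)=rZ\wedge v-X\wedge v$ for $v\in\cE^k$.
On $\cG$ we therefore have
\begin{equation}\label{linear}
-\la X\wedge Z\wedge v,\aD^m(X\wedge Z\wedge u)\ra
=\la v,\iota(X)\aD^m(Z\wedge u)\ra .
\end{equation}

For $Z=Y$ the left side is $v\cdot Q_k^gu$. We claim that for
$Z=Y-d\om$ it is $v\cdot Q_k^{\wh g}u$. By part \IT{i} we may compute
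$Q_k^{\wh g}$ in the decomposition (B), using
$\wh Y=d\hat t/\hat t$ and the pullbacks $\hat u,\hat v$ of $u,v$
under $\hat x$. The forms $\wh Y\wedge\hat u$ and $Z\wedge u$ have
the same pullback to $\cG$, and $X$ is conormal to $\cG$. Hence
$$
X\wedge\wh Y\wedge\hat u=X\wedge Z\wedge u+rA,
$$
with $A$ smooth of weight $-k-2=m-n/2-2$, and similarly for $v$. By
\eqref{tang} the multiples of $r$ contribute nothing on $\cG$, which
proves the claim.

If $m=0$, the right side of \eqref{linear} is $v\cdot u$ for both
choices of $Z$, and we are done. Otherwise put $\ph=\om u$, so that
$d\ph=d\om\wedge u$. Subtracting the two cases of \eqref{linear} and
using Cartan's formula, we get
$$
Q_k^{\wh g}u-Q_k^gu=-\iota(X)\,d\aD^m\ph\,\big|_M
=\big(d\,\iota(X)-\LX\big)\aD^m\ph\,\big|_M .
$$
Since $\LX\ph=0$ we have $\LX\aD^m\ph=-2m\aD^m\ph$. Since
$\iota(X)\ph=0$, \eqref{ie} gives
$\iota(X)\aD^m\ph=-2m\aD^{m-1}\ad\ph$. So the right side is $L_k\ph$.

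Part \IT{iii}. We may suppose that $m\ge1$. Let $\ph,\psi\in\cE^k$
have compact support. From $\iota(X)\psi=0$ we get
$\ad(r^{-1}\psi)=r^{-1}\ad\psi$. Thus \eqref{simple} and Lemma
\ref{parts}\,\IT{i} yield
\begin{align*}
\frac1{2m}\int_M\psi\cdot L_k\ph
&=\int_M\la\psi,\aD^m\ph\ra-\Res\la r^{-1}\psi,d\aD^{m-1}\ad\ph\ra\\
&=\int_M\la\psi,\aD^m\ph\ra-\int_M\la\ad\psi,\aD^{m-1}\ad\ph\ra .
\end{align*}
Here $\ph,\psi$ have weight $m-n/2$, and $\ad\ph,\ad\psi$ have weight
$(m-1)-n/2$. Both integrals are therefore symmetric, by Lemma
\ref{parts}\,\IT{ii}.
\end{pf}

\noindent{\bf Remark:} For $k=0$, \eqref{linear} gives
$Q_01=-n\,\aD^{n/2}\log t\,|_M$, which is $n$ times the
Fefferman--Hirachi expression \cite{FH} for the Q-curvature.

\section{Densities in the linear Q-space}

For $\tau,\kappa\in\cC^k$ consider the $(-n)$-density
$$
Q^g_{\tau,\kappa}=\tfrac12\big(\tau\cdot Q_k^g\kappa
+\kappa\cdot Q_k^g\tau\big).
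$$
We can now prove \cite[Theorem 5.2]{BG}, for all form degrees up to
the middle one.

\begin{theorem}\label{main}
Let $0\le k\le n/2$ and let $\tau,\kappa$ be conformal forms of
degree $k$. Then $Q^g_{\tau,\kappa}$ is a natural density, and it
belongs to $\IQ$. If $M$ is compact, $\int_MQ^g_{\tau,\kappa}$
depends only on the conformal class of $g$.
\end{theorem}

\begin{pf}
Naturality follows from Lemma \ref{pont} and Proposition
\ref{Qprop}\,\IT{i}. As $\tau$ and $\kappa$ are closed and
conformally invariant, Proposition \ref{Qprop}\,\IT{ii} gives
$$
Q^{\wh g}_{\tau,\kappa}=Q^g_{\tau,\kappa}+P\om,\qquad
P\om=\tfrac12\big(\tau\cdot L_k(\om\kappa)
+\kappa\cdot L_k(\om\tau)\big).
$$
The operator $P$ is linear, and $P1=0$ because $L_k$ annihilates
closed forms. For compactly supported functions $f$ and $\om$,
$$
2\int_MfP\om=\int_M(f\tau)\cdot L_k(\om\kappa)
+\int_M(f\kappa)\cdot L_k(\om\tau).
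$$
By Proposition \ref{Qprop}\,\IT{iii}, exchanging $f$ and $\om$ merely
exchanges the two terms on the right. So $P$ is formally
self-adjoint, and $Q^g_{\tau,\kappa}\in\IQ$. On a compact manifold
$\int_MP\om=\int_M\om\,P1=0$, which is the last assertion.
\end{pf}

Apart from naturality, the argument applies unchanged to any fixed
pair of closed $k$-forms.

\section{An obstruction visible on flat space}\label{obstruction}

Formula \eqref{Ldef} also shows that the conformal change of $Q_k$
cannot be removed by subtracting a divergence. This is
\cite[Theorem 3.2]{BG}. To prove it we need only compare two flat
metrics in one conformal class. Below, $\delta$ and $\Delta$ are the
coderivative and form Laplacian on $M$.

\begin{theorem}\label{nogo}
Let $1\le k\le n/2-1$. There are no natural differential operators
$S:\cE^k\to\cE_k$ and $U:\cE^k\to\cE_{k+1}$, with $S|_{\cC^k}$
conformally invariant, such that $Q_k=S+\delta U$ on $\cC^k$.
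\end{theorem}

\begin{pf}
Suppose that $S$ and $U$ exist. For a flat metric, $Uu$ is a sum of
contractions of derivatives of $u$, skewed over $k+1$ free indices.
Derivatives commute, so at most one free index lies on a derivative,
and the other $k$ must lie on $u$. Thus $Uu$ is a polynomial in
$\Delta$ applied to $du$. It follows that $Q_k=S$ on closed forms for
every flat metric.

Let $g$ be the standard metric of the given signature on
$\mathbb{R}^n$, with orthonormal coordinates $x^i$. Near
$p=(0,\dots,0,1)$ put $\om=-\log|g(x,x)|$. The metric $e^{2\om}g$ is
the pullback of $g$ by the inversion $x\mapsto x/g(x,x)$, so it is
also flat. The invariance of $S$ and Proposition
\ref{Qprop}\,\IT{ii} now force $L_k(\om u)=0$ for all closed $u$.

Take $g_\rho=g$ in \eqref{amb}. The vector dual to $Y$ is
$t^{-2}\partial_\rho$, so for a form $\psi$ on $M$ the coordinate
formula for the divergence gives $\ad(t^a\psi)=t^{a-2}\delta\psi$ and
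$\ad(t^aY\wedge\psi)=-t^{a-2}Y\wedge\delta\psi$. Therefore
$$
\ad d(t^a\psi)=t^{a-2}(\delta d\psi-aY\wedge\delta\psi).
$$
Apply this $m$ times, starting from $a=0$. The last term never
appears, since $a=0$ at the first step and $\delta\psi=0$ at the
later ones. Hence $L_k=2m(\delta d)^m$, and
$$
L_k(\om u)=2m\,\Delta^{m-1}\delta(d\om\wedge u)\qquad
\mbox{for }u\in\cC^k.
$$
Choose $u=(x^1)^{2m-1}dx^1\wedge\dots\wedge dx^k$, which is closed
because $k\ge1$. At $p$ all $2m-1$ derivatives must fall on
$(x^1)^{2m-1}$, and $d\om=-2\,dx^n$ there. So $L_k(\om u)(p)$ is a
nonzero multiple of
$\iota(\partial_1)(dx^n\wedge dx^1\wedge\dots\wedge dx^k)\ne0$, a
contradiction.
\end{pf}

\end{document}
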